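\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[hmargin=1.35in,vmargin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\p}[1]{\medskip\noindent\emph{#1.}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{The Torelli group modulo a bounding pair map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Chen, and Lanier identified the normal closure of a genus $n$ bounding pair map, both as a commutator subgroup and as a kernel of the Casson--Morita map. We give a short proof of their two theorems that makes no use of the Johnson kernel. Modulo the normal closure, a genus 1 bounding pair map depends only on one oriented curve, and three lantern relations then reduce the Torelli group to a finite Heisenberg group.
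\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact oriented surface of genus $g\ge3$ with one boundary component, with mapping class group $\M$ and Torelli group $\I$. Building on work of Birman \cite{Birman} and Powell \cite{Powell}, Johnson \cite{Johnson79} proved that $\I$ is the normal closure in $\M$ of one bounding pair map of genus 1. Chen, Chen, and Lanier \cite{CCL} found what this normal closure becomes when the genus is $n$. Their proof passes through the Johnson kernel and draws on its structure theory. Can the answer be read off directly from relations among bounding pair maps? We show that it can.

A \emph{genus $n$ bounding pair map} is a product $T_{a'}T_a^{-1}$ of twists about disjoint nonseparating curves such that $a\cup a'$ is the whole boundary of a genus $n$ subsurface. Write $\W(n)$ for the normal subgroup of $\M$ that these maps generate. Let $e:\I\to H:=H_1(S;\Z)$ be the Chillingworth homomorphism, and set
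\[
\Ch[2n]:=e^{-1}(2nH),\qquad
\nu:=\gcd\left(n,\tbinom n2\right)=
\begin{cases} n&\text{for $n$ odd,}\\ n/2&\text{for $n$ even.}\end{cases}
\]
The following are Theorems 1.1 and 1.2 of \cite{CCL}.

\begin{theorem}[\textbf{$\W(n)$ as a commutator subgroup}]\label{thm:commutator}
If $1\le n\le g-2$, then
\[\W(n)=[\Ch[2n],\M].\]
\end{theorem}

\begin{theorem}[\textbf{$\W(n)$ as a kernel}]\label{thm:kernel}
If $1\le n\le g-2$, then the Casson--Morita map reduces modulo $4n$ to an $\M$-invariant homomorphism $d_{4n}:\Ch[2n]\to\Z/4n\Z$, and
\[\W(n)=\ker(d_{4n}),\qquad \Ch[2n]/\W(n)\cong\Z/\nu\Z.\]
\end{theorem}

We prove both by computing in $\M/\W(n)$. The computation also yields a presentation of $\I/\W(n)$.

\begin{corollary}\label{cor:heisenberg}
If $1\le n\le g-2$, then $\I/\W(n)$ has a presentation with generators $x_1,y_1,\dots,x_g,y_g,z$ and relations
\[x_i^n=y_i^n=z^\nu=1,\qquad [x_i,y_i]=z,\]
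all other pairs of generators commuting. Every genus $2$ separating twist maps to $z$.
\end{corollary}

The proof in \cite{CCL} computes the image of $\W(n)$ under the Johnson homomorphism and then works inside the kernel of that homomorphism. It uses Johnson's theorem that separating twists generate this kernel \cite{Johnson85}, a theorem of Faes on the kernel of the Casson--Morita map (see \cite[Theorem 5.11]{Kosuge}), Kosuge's normal generators for $\ker e$ \cite{Kosuge}, and the connectivity of a complex of separating curves, with a separate argument for $g<5$. None of these is needed here. The only structural fact about $\I$ that we quote is Johnson's theorem $\W(1)=\I$, which is the case $n=1$ and is also an input to \cite{CCL}. The new step is Proposition \ref{prop:beta}, which lets us treat a genus 1 bounding pair map as a function of a single oriented curve.

Several other ingredients have earlier sources. Checking a statement on Dehn twist generators, as in Propositions \ref{prop:beta} and \ref{prop:central}, is the idea behind Putman's connectivity lemma \cite{Putman08} and its use in \cite[Section 3]{CCL}. Lemma \ref{lem:cross} is a form of the crossed lantern relation \cite{Putman09}. Its use to prove $\W(n)=[\W(n),\M]$ comes from \cite[Theorem 4.5]{CCL}, and the invariance of $d_{4n}$ is checked as in \cite[Lemma 4.2]{CCL}. Writing separating twists in terms of bounding pair maps goes back to \cite{Johnson79}. Our first two lanterns are versions of those in \cite[Proposition 3.1]{CCL}, and the third appears in Chen and Chen's study of a genus 0 analogue \cite[Section 2.5]{CC}.

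\p{Outline}
Section \ref{sec:bp} attaches an element $\beta(a)\in\M/\W(n)$ to each oriented nonseparating curve $a$. Section \ref{sec:sep} derives relations among these elements from lanterns. Section \ref{sec:main} shows that $\Ch[2n]/\W(n)$ is generated by one central element and deduces the results above.

\section{Bounding pair maps modulo $\W(n)$}\label{sec:bp}

Fix $1\le n\le g-2$ and put $Q:=\M/\W(n)$. We use the same symbol for a mapping class and for its image in $Q$. Curves are simple and closed, and $[x,y]=xyx^{-1}y^{-1}$. A separating curve has \emph{genus $j$} if it is the whole boundary of a genus $j$ subsurface. We use the change of coordinates principle \cite[Section 1.3]{FM} freely. In particular, two bounding pair maps, or two separating twists, of equal genus are conjugate in $\M$.

\subsection{Dehn twist generators}
Let $R$ be a compact oriented surface of genus $h\ge2$ with boundary components $\delta_0,\dots,\delta_r$. Its \emph{standard curves}, shown in Figure \ref{fig:gens}, are the following:
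\begin{itemize}
\item for $1\le i\le h$, a meridian $m_i$ and a longitude $\ell_i$ of the $i$th handle, meeting once;
\item for $1\le i<h$, a curve $c_i$ that meets $\ell_i$ and $\ell_{i+1}$ once each and bounds a pair of pants with $m_i$ and $m_{i+1}$;
\item for $1\le i\le r$, a curve $u_i$ that meets $\ell_h$ once and bounds a pair of pants with $u_{i-1}$ and $\delta_i$, where $u_0:=m_h$.
\end{itemize}
They have no other intersections. We use the following form of the Lickorish--Humphries theorem, from \cite[Proposition 2.10(i)]{LP}. (There the handles are numbered from the other end, and only two of the $m_i$ are kept.)

\begin{theorem}\label{thm:gens}
The twists about the standard curves and the boundary components generate $\Mod(R)$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,every node/.style={font=\small}]
\draw[thick] (0,1.3)--(11,1.3) (0,-1.3)--(11,-1.3);
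\draw[thick] (0,0) ellipse (.2 and 1.3);
\draw[thick] (11,.85) ellipse (.12 and .45);
\draw[thick] (11,-.85) ellipse (.12 and .45);
\draw[thick] (11,.4) arc (90:270:.5 and .4);
\node at (-.55,0) {$\delta_0$};
\node at (11.45,-.85) {$\delta_1$};
\node at (11.45,.85) {$\delta_2$};
\foreach \q/\x in {1/1.6,2/4,3/6.4,4/8.8}{
 \draw[thick] (\x,0) circle (.3);
 \draw[blue] (\x,0) circle (.55);
 \node at (\x-.6,.68) {$\ell_{\q}$};
 \draw[red] (\x,-.3) to[bend left=25] (\x,-1.3);
 \draw[red,dotted] (\x,-.3) to[bend right=25] (\x,-1.3);
 \node[below] at (\x,-1.3) {$m_{\q}$};
 \draw[gray] (\x+1.2,1.3) to[bend left=9] (\x+1.2,-1.3);
 \draw[gray,dotted] (\x+1.2,1.3) to[bend right=9] (\x+1.2,-1.3);
 \node[above] at (\x+1.2,1.3) {$s_{\q}$};}
\foreach \q/\x in {1/1.6,2/4,3/6.4}{
 \draw[red] (\x+.3,0) to[bend right=15] (\x+2.1,0);
 \draw[red,dotted] (\x+.3,0) to[bend left=15] (\x+2.1,0);
 \node at (\x+.8,-.4) {$c_{\q}$};}
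\draw[red] (9.1,0) to[bend right=18] (10.5,0);
\draw[red,dotted] (9.1,0) to[bend left=18] (10.5,0);
\node at (9.6,-.4) {$u_1$};
\draw[red] (8.8,.3) to[bend right=25] (8.8,1.3);
\draw[red,dotted] (8.8,.3) to[bend left=25] (8.8,1.3);
\node[above] at (8.8,1.3) {$u_2$};
\end{tikzpicture}
\caption{The standard curves and the curves $s_j$, for $h=4$ and $r=2$.}
\label{fig:gens}
\end{figure}

Let $s_j$ be the curve in the figure that cuts off $\delta_0$ together with the first $j$ handles. For $j<h$, the only standard curve meeting $s_j$ is $c_j$. The curve $s_h$ is disjoint from all the $c_i$.

\subsection{The elements $\beta(a)$}
Let $a$ be an oriented nonseparating curve in $S$, and write $\bar a$ for its reverse. A \emph{successor} of $a$ is a curve $a^+$ such that $a\cup a^+$ is the boundary of a genus 1 subsurface lying to the left of $a$. We orient $a^+$ to be homologous to $a$. Then $\bar a$ is a successor of $\overline{a^+}$.

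\begin{proposition}\label{prop:beta}
The element
\[\beta(a):=T_{a^+}T_a^{-1}\in Q\]
does not depend on the choice of the successor $a^+$.
\end{proposition}

\begin{proof}
Cut $S$ along $a$ to obtain a surface $R$ of genus $h=g-1$ with three boundary components, and let $\delta_0$ be the left side of $a$. The successors of $a$ are the curves in the $\Mod(R)$-orbit of $s_1$. So it is enough to show that $T_{s_1}$ commutes in $Q$ with each generator in Theorem \ref{thm:gens}.

Only the twist about $c_1$ needs an argument. Since $2\le n+1\le h$, the curve $s_{n+1}$ exists and is disjoint from $c_1$. In $S$, the curves $s_1$ and $s_{n+1}$ form a genus $n$ bounding pair. Hence $T_{s_1}=T_{s_{n+1}}$ in $Q$, and this element commutes with $T_{c_1}$.
\end{proof}

Two consequences are immediate:
\begin{equation}\label{eq:natural}
f\beta(a)f^{-1}=\beta(f(a))\ \text{ for all } f\in\M,\qquad
\beta(\overline{a^+})=\beta(a)^{-1}.
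\end{equation}
In particular, $\beta(a)$ commutes with $T_a$ and with the twist about any curve disjoint from $a$. For curves that cross $a$ once we use the next lemma.

\begin{lemma}\label{lem:cross}
Let $\phi=T_{a'}T_a^{-1}$ be a genus $j$ bounding pair map, and let $b$ be a curve crossing each of $a$ and $a'$ once. Then $b$ and $\phi(b)$ form a genus $j$ bounding pair, up to isotopy.
\end{lemma}

\begin{proof}
Let $Y$ be the subsurface bounded by $a\cup a'$. Removing from $Y$ a neighborhood of $a\cup a'\cup b$ leaves a genus $j$ subsurface $D$ with one boundary component. If $D$ is collapsed to a marked point, then $Y$ becomes an annulus, and $\phi$ pushes the point once around its core \cite[Fact 4.7]{FM}. The core crosses $b$ once, so $\phi(b)$ is a band sum of $b$ with $\partial D$. Thus $b$, $\phi(b)$, and $\partial D$ bound a pair of pants, and its union with $D$ has genus $j$ and boundary $b\cup\phi(b)$.
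\end{proof}

\section{Separating twists modulo $\W(n)$}\label{sec:sep}

Recall the lantern relation \cite[Proposition 5.1]{FM}. Label the boundary curves of a four-holed sphere $L\subset S$ as $s,a,b,c$, in any order. Then $L$ contains curves $a',b',c'$ such that each $x'$ bounds a pair of pants in $L$ with $x$ and $s$, and
\begin{equation}\label{eq:lantern}
T_s=(T_{a'}T_a^{-1})(T_{b'}T_b^{-1})(T_{c'}T_c^{-1}).
\end{equation}

\begin{lemma}\label{lem:three}
Let $a,b,c$ be oriented nonseparating curves that form the boundary of a connected subsurface $P$ lying to their left. Suppose that either
\begin{enumerate}
\item $P$ is a pair of pants and $s$ bounds a genus $2$ subsurface $F\supset P$, or
\item $P$ has genus $1$ and $s$ bounds a genus $1$ subsurface $F\subset P$.
\end{enumerate}
Then $T_s=\beta(a)\beta(b)\beta(c)$ in $Q$.
\end{lemma}

\begin{proof}
Let $L$ be the region between $\partial P$ and $s$. It is connected: in case (1), a disconnected $L$ would have a component adjacent to only one of $a,b,c$, and that curve would separate $S$. Since $L$ has Euler characteristic $-2$, it is a four-holed sphere, and \eqref{eq:lantern} applies.

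The curve $a'$ cuts $L$ into two pairs of pants. In case (1), attach $P$ to the one bounded by $a',b,c$. In case (2), attach $F$ to the one bounded by $a',a,s$. Either way we obtain a genus 1 subsurface to the left of $a$ with boundary $a\cup a'$. So $a'$ is a successor of $a$, and the same argument applies to $b'$ and $c'$.
\end{proof}

\begin{proposition}\label{prop:central}
All genus $2$ separating twists have the same image $z$ in $Q$, and $z$ is central.
\end{proposition}

\begin{proof}
Take the standard curves on $S$ itself, with $\delta_0=\partial S$. The curve $s_{g-2}$ bounds a genus 2 subsurface containing the pair of pants bounded by $m_{g-1},c_{g-1},m_g$. With suitable orientations, Lemma \ref{lem:three} gives
\[T_{s_{g-2}}=\beta(m_{g-1})\beta(c_{g-1})\beta(m_g).\]
The left side commutes with every generator of $\M$ other than $T_{c_{g-2}}$. The right side commutes with $T_{c_{g-2}}$, since $c_{g-2}$ misses the three curves. So this element is central in $Q$, and therefore equal to each of its conjugates.
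\end{proof}

Suppose that nonseparating curves $a,b,c$ bound a pair of pants on their left. As in the proof of Lemma \ref{lem:three}, the complement of the pair of pants is connected. Attaching bands from $a$ to $b$ and from $b$ to $c$ in the complement produces a genus 2 subsurface with one boundary component. Hence
\begin{equation}\label{eq:pants}
\beta(a)\beta(b)\beta(c)=z.
\end{equation}
This holds for every ordering of $a,b,c$, so the three factors commute. Two disjoint oriented curves with connected complement extend to such a triple, by joining their left sides with a band. Thus
\begin{equation}\label{eq:disjoint}
[\beta(a),\beta(b)]=1\quad\text{if $a,b$ are disjoint and $S\setminus(a\cup b)$ is connected.}
\end{equation}

\begin{proposition}\label{prop:shift}
For every oriented nonseparating curve $a$ and successor $a^+$,
\[\beta(a^+)=z\beta(a)\qquad\text{and}\qquad\beta(\bar a)=z\beta(a)^{-1}.\]
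\end{proposition}

\begin{proof}
Let $Y$ be the genus 1 subsurface between $a$ and $a^+$. Since $g\ge3$, we can choose a successor $a^{++}$ of $a^+$ so that the genus 1 subsurface $Y'$ between $a^+$ and $a^{++}$ meets $Y$ only in $a^+$. Let $t\subset Y$ and $t'\subset Y'$ bound one-holed tori. We compute $T_t$ in two ways.

First, cut $Y'$ into two pairs of pants along nonseparating curves $b$ and $c$, oriented so that $a^+,b,c$ bound one of them on their left. Then $a,b,c$ bound a genus 1 subsurface containing $Y$. Lemma \ref{lem:three}(2) and \eqref{eq:pants} give
\begin{equation}\label{eq:first}
T_t=\beta(a)\beta(b)\beta(c)=\beta(a)\beta(a^+)^{-1}z.
\end{equation}

Second, remove the two one-holed tori from $Y\cup Y'$ and apply \eqref{eq:lantern} to what remains, with boundary curves ordered $t,a,a^{++},t'$. The three interior curves are a successor of $a$, a successor of $\overline{a^{++}}$, and a separating curve of genus 2. Using \eqref{eq:natural},
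\[T_t=\beta(a)\,\beta(\overline{a^{++}})\,zT_{t'}^{-1}=\beta(a)\beta(a^+)^{-1}z\,T_{t'}^{-1}.\]

Comparing the two expressions shows that $T_{t'}=1$ in $Q$. Its conjugate $T_t$ is then trivial too, and \eqref{eq:first} becomes the first formula. The second is the first applied to $\overline{a^+}$ and its successor $\bar a$.
\end{proof}

\begin{proposition}\label{prop:order}
In $Q$ we have $z^\nu=1$, and $\beta(a)^n=1$ for every $a$.
\end{proposition}

\begin{proof}
Choose disjoint curves $a=a_0,a_1,\dots,a_n$, each a successor of the one before, such that $a_0$ and $a_n$ form a genus $n$ bounding pair. By Proposition \ref{prop:shift},
\begin{equation}\label{eq:power}
1=T_{a_n}T_{a_0}^{-1}=\beta(a_{n-1})\cdots\beta(a_0)=z^{\binom n2}\beta(a)^n.
\end{equation}
So $\beta(a)^n$ is the same for all $a$. Comparing $a$ with $a^+$ gives $z^n=1$. Raising \eqref{eq:pants} to the $n$th power now gives $z^{-3\binom n2}=1$. Since $2\binom n2$ is a multiple of $n$, we get $z^{\binom n2}=1$. Hence $z^\nu=1$, and \eqref{eq:power} reads $\beta(a)^n=1$.
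\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Generators for $\I/\W(n)$}
Let $a$ be an oriented curve and $b$ a curve crossing it once. Choose a one-holed torus disjoint from $a\cup b$, and band its boundary to the left side of $a$ along an arc missing $b$. This gives a successor $a^+$ that also crosses $b$ once. Put $\phi=T_{a^+}T_a^{-1}$. By Lemma \ref{lem:cross}, we can orient $b$ so that $\phi(b)$ is a successor of $b$. With this orientation, \eqref{eq:natural} and Proposition \ref{prop:shift} give
\begin{equation}\label{eq:cross}
[\beta(a),T_b]=T_{\phi(b)}T_b^{-1}=\beta(b),\qquad
[\beta(a),\beta(b)]=\beta(\phi(b))\beta(b)^{-1}=z.
\end{equation}
As $T_b$ commutes with $\beta(b)$, the first equation can be rewritten as
\begin{equation}\label{eq:action}
T_b^{\pm1}\beta(a)T_b^{\mp1}=\beta(b)^{\mp1}\beta(a).
\end{equation}

Now take the standard curves on $S$. Orient each $m_i$ arbitrarily, orient $\ell_i$ by the rule above for the pair $(m_i,\ell_i)$, and set $x_i:=\beta(m_i)$ and $y_i:=\beta(\ell_i)$.

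\begin{proposition}\label{prop:generate}
The elements $x_i,y_i,z$ generate $\I/\W(n)$ and satisfy the relations in Corollary \ref{cor:heisenberg}.
\end{proposition}

\begin{proof}
The relations come from Propositions \ref{prop:central} and \ref{prop:order} and from \eqref{eq:disjoint} and \eqref{eq:cross}.

Let $N\le\I/\W(n)$ be the subgroup generated by these elements. By Proposition \ref{prop:shift} and \eqref{eq:pants}, it contains $\beta(b)$ for every standard curve $b$, with either orientation. Two distinct standard curves are disjoint or cross once, so \eqref{eq:natural} and \eqref{eq:action} show that the twists about standard curves normalize $N$. By Theorem \ref{thm:gens}, $N$ is normal in $Q$. It contains the image of a genus 1 bounding pair map, and such a map normally generates $\I$ in $\M$ \cite[Theorem 2]{Johnson79}. Hence $N=\I/\W(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:commutator}}
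All we need to know about the Chillingworth homomorphism \cite{Chillingworth,Johnson80} is that it vanishes on separating twists and takes the value $\pm2j[a]$ on a genus $j$ bounding pair map $T_{a'}T_a^{-1}$. In particular, $\W(n)\le\Ch[2n]$.

\begin{proposition}\label{prop:cyclic}
We have $\Ch[2n]/\W(n)=\langle z\rangle$ and $[\I:\Ch[2n]]=n^{2g}$.
\end{proposition}

\begin{proof}
The group $\Ch[2n]/\W(n)$ is the kernel of the homomorphism $\I/\W(n)\to H/2nH$ induced by $e$. By Proposition \ref{prop:generate}, every element of $\I/\W(n)$ can be written as
\begin{equation}\label{eq:normalform}
z^r\prod_{i=1}^g x_i^{p_i}y_i^{q_i}\qquad\text{with } 0\le r<\nu \text{ and } 0\le p_i,q_i<n.
\end{equation}
Its image is $\sum_i(\pm2p_i[m_i]\pm2q_i[\ell_i])$. The classes $[m_i],[\ell_i]$ form a basis of $H$, so the image vanishes exactly when all $p_i$ and $q_i$ are zero. Moreover, these images make up the subgroup $2H/2nH$, which has order $n^{2g}$.
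\end{proof}

Since $z$ is central in $Q$, it follows that $[\Ch[2n],\M]\le\W(n)$. Conversely, take a genus $n$ bounding pair map $\phi$ and a curve $b$ crossing each of its two curves once. By Lemma \ref{lem:cross}, the element $[\phi,T_b]=T_{\phi(b)}T_b^{-1}$ is a genus $n$ bounding pair map. It lies in the normal subgroup $[\W(n),\M]$, so
\[\W(n)\le[\W(n),\M]\le[\Ch[2n],\M]\le\W(n).\]
This proves Theorem \ref{thm:commutator}. \qed

\subsection{The Casson--Morita map and the proof of Theorem \ref{thm:kernel}}
Morita defines the map $d:\M\to\Z$ using a crossed homomorphism $k:\M\to H$ whose restriction to $\I$ is $\pm e$ \cite[Theorem 6.1]{Morita89}. We quote the following cases of his formulas \cite[Proposition 5.1 and Theorem 5.3]{Morita91}, where a dot denotes the intersection pairing. For $\phi,\psi\in\I$ and $f\in\M$,
\begin{align*}
d(\phi\psi)&=d(\phi)+d(\psi)+k(\phi)\cdot k(\psi),\\
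d(f\psi f^{-1})&=d(\psi)+k(f)\cdot\big(k(\psi)+k(f\psi)\big),
\end{align*}
and $d$ takes the value $8$ on a genus 2 separating twist.

Because $\psi$ acts trivially on $H$, we have $k(f\psi)=k(f)+k(\psi)$, so the last term of the second formula is $2k(f)\cdot k(\psi)$. If $\phi,\psi\in\Ch[2n]$, then $k(\phi),k(\psi)\in2nH$, and the last terms of both formulas are divisible by $4n$. Thus $d_{4n}$ is an $\M$-invariant homomorphism on $\Ch[2n]$.

It therefore vanishes on $[\Ch[2n],\M]=\W(n)$. By Proposition \ref{prop:cyclic}, it induces a homomorphism
\[\Ch[2n]/\W(n)=\langle z\rangle\longrightarrow\Z/4n\Z,\qquad z\longmapsto8.\]
The order of $8$ in $\Z/4n\Z$ is $\nu$, and $z^\nu=1$ by Proposition \ref{prop:order}. So this homomorphism is injective and $z$ has order exactly $\nu$. This proves Theorem \ref{thm:kernel}. \qed

\subsection{Proof of Corollary \ref{cor:heisenberg}}
The group defined by the presentation maps onto $\I/\W(n)$ by Proposition \ref{prop:generate}. It has at most $\nu n^{2g}$ elements, since each can be put in the form \eqref{eq:normalform}. By Proposition \ref{prop:cyclic} and Theorem \ref{thm:kernel}, the group $\I/\W(n)$ has exactly $\nu n^{2g}$ elements. The surjection is therefore an isomorphism. \qed

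\medskip
Corollaries 1.3 and 1.4 of \cite{CCL} can be read off as well. The group $\K\le\Ch[2n]$ generated by separating twists maps onto $\langle z\rangle$, so $\K/(\K\cap\W(n))\cong\Z/\nu\Z$. The equalities $\W(n)=[\W(n),\M]=[\Ch[2n],\M]$ give $H_1(\W(n);\Z)_\M=0$ and $H_1(\Ch[2n];\Z)_\M\cong\Z/\nu\Z$.

\end{document}
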